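\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{float}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\O}{\mathcal{O}_E}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\syz}{\operatorname{syz}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\title{Betti Tables Over the Cone of a Plane Cubic via Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavlov proved that the Betti tables of indecomposable graded maximal Cohen-Macaulay modules over the cone of a smooth plane cubic have four shapes up to a shift of degree, and two shapes up to shifts and syzygies. His proof uses Orlov's equivalence and spherical twists.

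We give a short proof without derived categories. A generator and a relation can have the same degree only if the syzygy module comes from a twisted Atiyah bundle. Outside of this case the Betti numbers are, up to sign, the coefficients of the numerator of the Hilbert series, and the exceptional case follows by taking one syzygy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Vector bundles on an elliptic curve have been well understood since the work of Atiyah \cite{Atiyah}. This paper is about the free resolutions of the graded modules that they define. Let $k$ be an algebraically closed field of any characteristic, and let $E \subset \P^2$ be a smooth cubic with equation $f=0$. The cone over $E$ has the coordinate ring
$$
R=S/(f), \qquad S=k[x_0,x_1,x_2].
$$
The graded maximal Cohen-Macaulay (MCM) modules over $R$ are the modules
$$
\Gamma_*(\F)=\bigoplus_{n \in \Z} H^0(E,\F(n)),
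$$
where $\F$ is a vector bundle on $E$. By a theorem of Eisenbud \cite{Eisenbud} such a module is presented by a matrix factorization of $f$. Its Betti numbers $\beta_{i,j}$ record the size of the matrices and the degrees of their entries.

We recall some earlier work. Kahn \cite{Kahn} used Atiyah's results to classify MCM modules over simple elliptic singularities. Resolutions of line bundles on plane curves are treated by Beauville \cite{Beauville}. Explicit matrix factorizations for modules of rank one were found by Laza, Pfister and Popescu \cite{LPP} for the Fermat cubic and by Galinat \cite{Galinat} for Weierstrass cubics. Buchweitz and Pavlov \cite{BP} did the same for Ulrich bundles of rank two.

The Betti tables of all indecomposable MCM modules over $R$ were determined by Pavlov \cite{Pavlov}, and his is the only earlier proof that we know. He transports the problem to $D^b(E)$ by Orlov's equivalence $\Phi$ \cite{Orlov} and writes the shift of degree as a composition $\sigma$ of spherical twists \cite{ST, KMVdB}. He then finds the $\sigma$-orbit of the residue field and computes $\Hom$ spaces over a fundamental domain for the action of $\sigma$ on ranks and degrees. Derived equivalences are also the tool in the related classifications of \cite{Pavlov2} and \cite{Gelinas}.

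Our starting point is the standard remark that the Hilbert series of $M$ determines the differences $\beta_{0,j}-\beta_{1,j}$. It remains to decide when $\beta_{0,j}$ and $\beta_{1,j}$ are both non-zero. The answer involves the Atiyah bundles $F_r$, the indecomposable bundles of degree zero that have a section. It is proved in a few lines as Lemma \ref{main}.

\begin{Lem}
Let $M$ be an indecomposable non-free MCM module. If $\beta_{0,j}(M) \neq 0$ and $\beta_{1,j}(M)\neq 0$, then $(\syz M)(j) \cong \Gamma_*(F_{l+1})$ for some $l \geq 1$.
\end{Lem}

From this we deduce Pavlov's theorem. We write $G_\lambda(r,d)$, $\lambda \in E$, for the indecomposable bundles of rank $r$ and degree $d$.

\begin{Thm}[Pavlov]\label{two}
Up to a shift of degree and taking syzygies, every indecomposable non-free graded MCM module over $R$ belongs to one of the two families below. All members of these families are indecomposable MCM modules. Their minimal complete resolutions $P_\bullet$ satisfy $P_{i+2}=P_i(-3)$ and have the following terms $P_0 \leftarrow P_1$.
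\begin{enumerate}
\item The discrete family $\Gamma_*(F_{r+1})$, where $r \geq 1$:
$$
\ldots \leftarrow R \oplus R(-1)^{3r} \leftarrow R(-2)^{3r} \oplus R(-3) \leftarrow \ldots
$$
\item The continuous family $\Gamma_*(G_\lambda(r,d))$, where $r>0$, $d \geq 0$, $3r-2d>0$, $\lambda \in E$ and $G_\lambda(r,d) \not\cong F_r$:
$$
\ldots \leftarrow R^{d} \oplus R(-1)^{3r-2d} \leftarrow R(-2)^{3r-d} \leftarrow \ldots
$$
\end{enumerate}
\end{Thm}

The four shapes that occur up to a shift alone are given in Theorem \ref{four}. In \cite{Pavlov} the two families are labelled $\Phi(F_r)$ and $\Phi(G_\lambda(r,d))$. We check in Proposition \ref{orlov} that these are the same modules, using only the definition of $\Phi$. Multiplicities and numbers of generators follow in Corollary \ref{invariants}.

The proof rests on three classical facts, all of which are also used in \cite{Pavlov}: the correspondence between MCM modules and bundles, Eisenbud's periodicity, and Atiyah's description of indecomposable bundles and their sections. The step of \cite{Pavlov} closest to our lemma is the computation of $\beta_{0,1}$ and $\beta_{1,1}$ from the cohomology of the auxiliary object $\sigma(\F)$. Here the syzygy bundle takes the place of that object, and it is indecomposable simply because the resolution is periodic.

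\section{Preliminaries}

Modules are finitely generated and graded, and homomorphisms have degree zero. We put $\m=(x_0,x_1,x_2)$, $M(n)_j=M_{n+j}$ and $M^*=\bigoplus_n \Hom(M,R(n))$. We write $h^i(\F)=\dim H^i(E,\F)$.

\subsection{Maximal Cohen-Macaulay modules and vector bundles}

The ring $R=\Gamma_*(\O)$ is a Cohen-Macaulay domain of dimension two. The exact sequence
$$
0 \to H^0_\m(M) \to M \to \Gamma_*(\widetilde{M}) \to H^1_\m(M) \to 0
$$
shows that $M$ is MCM if and only if $M \to \Gamma_*(\widetilde{M})$ is an isomorphism. In that case $M$ is torsion-free, so $\widetilde{M}$ is a vector bundle. Conversely, for a vector bundle $\F$ the module $\Gamma_*(\F)$ is finitely generated and has sheafification $\F$. Thus $\Gamma_*$ is an equivalence from vector bundles on $E$ to MCM modules over $R$. It commutes with twists, and therefore with duals.

An indecomposable bundle of rank $r$ and degree $d$ will be called \emph{normalized} if
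$$
0 \leq d < 3r.
$$
Since $\deg \F(n)=d+3rn$, every indecomposable bundle has exactly one normalized twist. Hence every indecomposable non-free MCM module is a shift of $\Gamma_*(\F)$ for a unique normalized $\F \not\cong \O$.

\subsection{Matrix factorizations and syzygies}

We denote by $\syz M$ the kernel of a minimal free cover of $M$ over $R$. We use the graded form of Eisenbud's theorem; see \cite[Sections 5 and 6]{Eisenbud} or \cite[Chapter 7]{Yoshino}.

\begin{Thm}[Eisenbud]
Let $M$ be an MCM module without free summands. Its minimal free resolution over $S$ has the form
$$
0 \to Q_1 \xrightarrow{A} Q_0 \to M \to 0,
$$
and there is a matrix $B$ with entries in $\m$ such that $AB=BA=f \operatorname{Id}$. Modulo $f$ the matrices $A$ and $B$ form a minimal exact complex $P_\bullet$ of free $R$-modules with
$$
P_0=Q_0/fQ_0, \qquad P_1=Q_1/fQ_1, \qquad P_{i+2}=P_i(-3),
$$
and the dual complex is exact too. The module $\syz M \cong \coker B$ is MCM without free summands, and $\syz^2 M \cong M(-3)$.
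\end{Thm}

The complex $P_\bullet$ is the minimal complete resolution of $M$, and the Betti numbers are defined by $P_i=\bigoplus_j R(-j)^{\beta_{i,j}}$. By periodicity it suffices to know $\beta_{0,j}$ and $\beta_{1,j}$. The resolution over $S$ expresses the Hilbert series $H_M(t)=\sum_n \dim(M_n)t^n$ through these numbers:
\begin{equation}\label{hilbert}
(1-t)^3H_M(t)=\sum_j (\beta_{0,j}-\beta_{1,j})\,t^j.
\end{equation}
The module $M^*=\ker(P_0^* \to P_1^*)$ has the minimal free cover $P_{-1}^*=P_1^*(-3)$, so
\begin{equation}\label{dual}
\beta_{0,j}(M^*)=\beta_{1,3-j}(M).
\end{equation}

The next lemma is well known; compare \cite{Herzog} and \cite[Chapter 7]{Yoshino}.

\begin{Lem}\label{syz}
If $M$ is an indecomposable non-free MCM module, then so is $\syz M$.
\end{Lem}
\begin{proof}
The module $\syz M$ is non-zero and has no free summands. If it were a sum $N' \oplus N''$ of non-zero modules, then $M(-3) \cong \syz N' \oplus \syz N''$ would also be a sum of two non-zero modules.
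\end{proof}

\subsection{Indecomposable vector bundles on \texorpdfstring{$E$}{E}}

The following statements are \cite[Lemma 15, Theorem 5 and its Corollary 1, Theorem 7]{Atiyah}, combined with Riemann-Roch and Serre duality.

\begin{Thm}[Atiyah]\label{atiyah}
Let $r \geq 1$ and $d \in \Z$.
\begin{enumerate}
\item The isomorphism classes of indecomposable bundles of rank $r$ and degree $d$ are in bijection with the points of $E$.
\item Exactly one indecomposable bundle $F_r$ of rank $r$ and degree $0$ has a non-zero section. It is self-dual and $h^0(F_r)=h^1(F_r)=1$. Moreover $F_1=\O$, and there are exact sequences $0 \to \O \to F_{r+1} \to F_r \to 0$.
\item An indecomposable bundle $\F$ of degree $d$ that is not one of the $F_r$ has $h^0(\F)=\max(d,0)$ and $h^1(\F)=\max(-d,0)$.
\end{enumerate}
\end{Thm}

In particular, if an indecomposable bundle and its dual both have non-zero sections, then it is an Atiyah bundle. Part (1) serves only to name the bundles $G_\lambda(r,d)$.

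\section{The Main Lemma on Graded Betti Numbers}

As usual, we say that $M$ has a \emph{ghost term} in degree $j$ if $\beta_{0,j}$ and $\beta_{1,j}$ are both non-zero. If there are no ghost terms, then nothing cancels in \eqref{hilbert}. The positive coefficients of $(1-t)^3H_M(t)$ are then the $\beta_{0,j}$, and the negative ones are the $-\beta_{1,j}$.

\begin{Lem}\label{main}
Let $M$ be an indecomposable non-free MCM module, and write $\syz M=\Gamma_*(\G)$. If $M$ has a ghost term in degree $j$, then $\G(j) \cong F_{l+1}$ for some $l \geq 1$. In particular, there is at most one such $j$.
\end{Lem}
\begin{proof}
Since $\beta_{1,j} \neq 0$, the module $\syz M$ has a generator of degree $j$. So $\G(j)$ has a non-zero section.

Since $\beta_{0,j} \neq 0$, we can write $P_0=R(-j) \oplus P'$. The projection of $\syz M \subset P_0$ to $R(-j)$ is non-zero, for otherwise $R(-j)$ would be a direct summand of $M$. So $\G(j)^\vee$ has a non-zero section.

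By Lemma \ref{syz} the bundle $\G(j)$ is indecomposable and is not $\O$. By Theorem \ref{atiyah} it is $F_{l+1}$ with $l \geq 1$. The last claim holds because $\deg \G(j)=0$ for at most one $j$.
\end{proof}

The Hilbert series itself is read off from Atiyah's theorem.

\begin{Lem}\label{series}
Let $\F$ be normalized of rank $r$ and degree $d$, and let $M=\Gamma_*(\F)$. Put $\varepsilon=1$ if $\F \cong F_r$ and $\varepsilon=0$ otherwise. Then
$$
(1-t)^3H_M(t)=d+(3r-2d)\,t-(3r-d)\,t^2+\varepsilon(1-t)^3.
$$
\end{Lem}
\begin{proof}
The degree $d+3rn$ of $\F(n)$ is negative for $n<0$ and positive for $n>0$. By Theorem \ref{atiyah},
$$
H_M(t)=\varepsilon+\sum_{n \geq 0}(d+3rn)\,t^n=\varepsilon+\frac{d}{1-t}+\frac{3rt}{(1-t)^2}. \qedhere
$$
\end{proof}

\section{Modules over the Cone of a Plane Cubic}

\subsection{The Betti tables}

For $l \geq 1$ we define the bundle $\cS_l$ by
$$
\Gamma_*(\cS_l)=\bigl(\syz \Gamma_*(F_{l+1})\bigr)(2).
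$$
It is indecomposable by Lemma \ref{syz}.

\begin{Thm}\label{four}
The bundle $\cS_l$ has rank $2l$ and degree $3l$, so it is normalized. For every normalized bundle $\F \not\cong \O$ of rank $r$ and degree $d$, the non-zero Betti numbers $\beta_{0,j}$ and $\beta_{1,j}$ of $\Gamma_*(\F)$ are among those listed in Table \ref{betti}.
\end{Thm}

\begin{table}[H]
\centering
\begin{tabular}{|c|l||c|c||c|c|c|}
\hline
type & bundle $\F$ & $\beta_{0,0}$ & $\beta_{0,1}$ & $\beta_{1,1}$ & $\beta_{1,2}$ & $\beta_{1,3}$ \\
\hline
I & $F_{l+1}$ & $1$ & $3l$ & $0$ & $3l$ & $1$ \\
II & $\cS_l$ & $3l$ & $1$ & $1$ & $3l$ & $0$ \\
III & any other, $2d<3r$ & $d$ & $3r-2d$ & $0$ & $3r-d$ & $0$ \\
IV & any other, $2d \geq 3r$ & $d$ & $0$ & $2d-3r$ & $3r-d$ & $0$ \\
\hline
\end{tabular}
\caption{The four Betti tables.}\label{betti}
\end{table}

\begin{proof}
\emph{Type I.} The module $M=\Gamma_*(F_{l+1})$ is self-dual, so $\beta_{0,j}=\beta_{1,3-j}$ by \eqref{dual}. A ghost term in degree $j$ would give a second one in degree $3-j \neq j$, which Lemma \ref{main} forbids. Hence there are no ghost terms, and the Betti numbers are read off from Lemma \ref{series}:
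$$
(1-t)^3H_M(t)=1+3lt-3lt^2-t^3.
$$

\emph{Type II.} By definition $\beta_{i,j}(\Gamma_*(\cS_l))=\beta_{i+1,j+2}(\Gamma_*(F_{l+1}))$, which gives the second row. Sheafifying the free cover found for type I, we get
$$
0 \to \cS_l \to \O(2) \oplus \O(1)^{3l} \to F_{l+1}(2) \to 0.
$$
So $\cS_l$ has rank $2l$ and degree $3l$.

\emph{Types III and IV.} Let $\F$ be neither an Atiyah bundle nor one of the $\cS_l$, and let $M=\Gamma_*(\F)$. Suppose that $M$ has a ghost term in degree $j$. By Lemma \ref{main} we have $(\syz M)(j) \cong \Gamma_*(F_{l+1})$ for some $l \geq 1$, and therefore
$$
\Gamma_*(\cS_l) \cong (\syz^2 M)(j+2) \cong M(j-1).
$$
Both $\cS_l$ and $\F$ are normalized, so $j=1$ and $\F \cong \cS_l$, a contradiction. Thus there are no ghost terms, and the last two rows are read off from Lemma \ref{series} with $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The two families consist of the modules of types I and III, so their resolutions are given by Theorem \ref{four}. It remains to reduce types II and IV to these.

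For type II we have $(\syz \Gamma_*(\cS_l))(1) \cong \Gamma_*(F_{l+1})$ by periodicity.

Let $M=\Gamma_*(\F)$ be of type IV, and write $\syz M=\Gamma_*(\G)$. The table gives an exact sequence $0 \to \G \to \O^{d} \to \F \to 0$. So the indecomposable bundle $\G(1)$ has rank and degree
$$
r'=d-r>0, \qquad d'=2d-3r \geq 0,
$$
and $3r'-2d'=3r-d>0$. It is not an Atiyah bundle, because $h^0(\G(1))=\beta_{1,1}(M)=d'$ equals its degree. Hence $(\syz M)(1)$ is of type III.
\end{proof}

\subsection{Comparison with Orlov's functor}

The classification is complete, and this subsection only translates it into the notation of \cite{Pavlov}. For a sheaf $\F$ let $C(\F)=\mathbf{R}\Gamma_{\geq 0}(\F)$. This is a complex of graded $R$-modules with cohomology
$$
H^i(C(\F))=\bigoplus_{n \geq 0}H^i(E,\F(n)).
$$
By definition, $\Phi(\F)$ is the image of $C(\F)$ in the singularity category, the quotient of the bounded derived category of graded modules by the perfect complexes \cite{Orlov}. This quotient is identified with the stable category of MCM modules by sending an MCM module to itself \cite{Buchweitz}. For Ulrich modules the first statement below was observed in \cite{Pavlov2}.

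\begin{Prop}\label{orlov}
If $\F$ is normalized and is not an Atiyah bundle, then $\Phi(\F) \cong \Gamma_*(\F)$. For $r \geq 1$ we have $\Phi(F_r) \cong \Gamma_*(F_{r+1})$.
\end{Prop}
\begin{proof}
For any normalized $\F$, Theorem \ref{atiyah} gives $H^0(C(\F))=\Gamma_*(\F)$ and $H^1(C(\F))=H^1(E,\F)$. The latter group vanishes unless $\F$ is an Atiyah bundle. This proves the first statement.

The dual of Atiyah's sequence is $0 \to F_r \to F_{r+1} \xrightarrow{p} \O \to 0$. The natural maps $H^0(C(-)) \to C(-)$ extend to a morphism of distinguished triangles
$$
\xymatrix{
K \ar[r] \ar[d] & \Gamma_*(F_{r+1}) \ar[r]^-{\Gamma_*(p)} \ar[d] & R \ar[r] \ar[d] & K[1] \ar[d] \\
C(F_r) \ar[r] & C(F_{r+1}) \ar[r] & C(\O) \ar[r] & C(F_r)[1].
}
$$
The map $H^1(E,F_{r+1}) \to H^1(E,\O)$ is a surjection of one-dimensional spaces, hence bijective. So in both rows the long exact sequence identifies $H^0$ and $H^1$ of the first term with the kernel and cokernel of $\Gamma_*(p)$, and there is no other cohomology. Thus $K \to C(F_r)$ is a quasi-isomorphism. Since $R$ is zero in the singularity category, $\Phi(F_r) \cong K \cong \Gamma_*(F_{r+1})$ there.
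\end{proof}

So Theorems \ref{two} and \ref{four} give the Betti numbers of $\Phi(\F)$ for all normalized $\F$, as stated in \cite{Pavlov}. The bundle $\cS_l$ is the exceptional bundle called $S_l$ there, since no other normalized bundle has its table.

\begin{Rem}
The paper \cite{Pavlov} also contains the formula
$$
\beta_{i,j}(M)=\dim \Hom_{D^b(E)}\bigl(\Phi^{-1}(M),\, \sigma^{-j}(\Phi^{-1}(k))[i]\bigr), \qquad \sigma=\Phi^{-1} \circ (1) \circ \Phi,
$$
which we have not needed. It is a formal consequence of Orlov's theorem that $\Phi$ is an equivalence, and the argument given there is already as short as possible. Morphisms $M \to k(-j)[i]$ in the singularity category are computed by $H^i\Hom(P_\bullet,k(-j))$, see \cite{Buchweitz}. This space has dimension $\beta_{i,j}$ by minimality, and one applies $\Phi^{-1}$. The same argument works for Calabi-Yau varieties with a Gorenstein cone.
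\end{Rem}

\subsection{Numerical invariants}

Let $e(M)$ be the multiplicity of $M$ and $\mu(M)$ its minimal number of generators. An MCM module is called Ulrich if $\mu(M)=e(M)$.

\begin{Cor}\label{invariants}
Let $\F \not\cong \O$ be normalized of rank $r$ and degree $d$, and let $M=\Gamma_*(\F)$. Then $\rk(M)=r$, $e(M)=3r$ and
$$
H_M(t)=\varepsilon+\frac{d+(3r-d)t}{(1-t)^2}.
$$
In types I, II, III and IV the number $\mu(M)$ equals $3l+1$, $3l+1$, $3r-d$ and $d$ respectively. The module $M$ is Ulrich if and only if $d=0$ and $\F \not\cong F_r$.
\end{Cor}
\begin{proof}
The Hilbert series, and with it $e(M)$, comes from Lemma \ref{series}. The number $\mu(M)=\beta_{0,0}+\beta_{0,1}$ comes from Table \ref{betti}. It equals $3r$ only in type III with $d=0$.
\end{proof}

\section{Examples of Matrix Factorizations}

\subsection{Line bundles}

A normalized line bundle $\L \not\cong \O$ has degree $0$, $1$ or $2$. By Table \ref{betti} the matrix $A$ presenting $\Gamma_*(\L)$ is, respectively, a map
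$$
S(-2)^3 \to S(-1)^3, \qquad S(-2)^2 \to S \oplus S(-1), \qquad S(-1) \oplus S(-2) \to S^2.
$$
In each case $\det A$ is a cubic dividing a power of $f$, so we may scale $A$ to have $\det A=f$. In degree $0$ we obtain a linear determinantal representation of $E$. In degrees $1$ and $2$ we obtain an expression $f=l_1q_1+l_2q_2$ with linear forms $l_i$ and quadrics $q_i$. These are the three families of rank one modules found in \cite{Kahn, LPP, Galinat}.

\subsection{A decomposable module}

Let $\L_1$ and $\L_2$ be line bundles of degrees $1$ and $2$. The module $\Gamma_*(\L_1 \oplus \L_2)$ has the same Betti table as $\Gamma_*(\cS_1)$, with a ghost term in degree $1$. Here $\G(1)$ is a sum of line bundles of degrees $-1$ and $1$. Both $\G(1)$ and its dual have sections, but it is not an Atiyah bundle. So indecomposability cannot be dropped from Lemma \ref{main}.

\end{document}
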